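# Uniformly continuous surjections of $C_p$-spaces and dimension: removing the $c$-good hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ and $Y$ be Tychonoff spaces, and suppose that $C_p^*(X)$ maps uniformly continuously onto $C_p^*(Y)$ or $C_p(Y)$. With no further assumption on the map, we prove that $\dim X=0$ implies $\dim Y=0$. For normal spaces, strong countable-dimensionality also passes from $X$ to $Y$. The compact metrizable case answers a question of Górak, Krupski and Marciszewski. For maps defined on $C_p(X)$ with $\dim X=0$, the conclusion $\dim Y=0$ always holds if and only if $X$ is pseudocompact. The positive results come from one theorem, which also contains the theorems of Eysen and Valov on $c$-good and on linear surjections.

## 1. Introduction

The spaces $X,Y$ are nonempty and Tychonoff. The covering dimension $\dim$ is defined by finite cozero covers, so $\dim X=\dim\beta X$. A normal space is *strongly countable-dimensional* if it is a countable union of closed finite-dimensional subspaces.

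We write $D(X)$ for either $C(X)$ or its subspace $C^*(X)$ of bounded functions. The subscript $p$ denotes the topology and uniformity of pointwise convergence. We put $\|g\|=\sup|g|\in[0,\infty]$ and write $\operatorname{cl}_u$ for closure under uniform convergence.

A map $T:D(X)\to D(Y)$ is *$c$-good* if each $g\in C^*(Y)$ has a preimage $f$ with $\|f\|\le c\|g\|$. More generally, $T$ is *inversely bounded* if each norm bounded sequence in $C^*(Y)$ is the image of a norm bounded sequence.

### Previous results

Let $T:D_p(X)\to D_p(Y)$ be a uniformly continuous surjection.

*Linear maps.* Preservation of dimension zero was proved by Leiderman, Levin and Pestov [LLP] for metrizable compacta, by Kawamura and Leiderman [KL] for compact spaces, and by Eysen and Valov [EV, Theorem 1.4 and Corollary 1.2] for Tychonoff spaces. Valov [V] treated all choices of $D$ and proved that strong countable-dimensionality of normal spaces is preserved. He also proved $\dim Y\le q\dim X$ when all supports have at most $q$ points. Leiderman and Valov [LV] obtained versions for densely defined operators over metrizable $X$.

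*Nonlinear maps.* Górak, Krupski and Marciszewski asked the following [GKM, Question 4.1]; see also [ELV, Problem 1.3].

> Let $X$ be a strongly countable-dimensional (zero-dimensional) metrizable compactum, and let $C_p(Y)$ be a uniformly continuous image of $C_p(X)$. Must $Y$ be strongly countable-dimensional (zero-dimensional)?

They proved this for $c$-good maps. Eysen and Valov [EV, Theorem 1.1] showed that $c$-good maps preserve dimension zero for all Tychonoff spaces, and suggested that inverse boundedness should suffice. Eysen, Leiderman and Valov [ELV] proved both preservation results for inversely bounded maps when $X$ is metrizable and $Y$ is perfectly normal. All of these nonlinear results assume a norm bound on preimages.

### New results

**Theorem A.** *Suppose there is a uniformly continuous surjection $C_p^*(X)\to D_p(Y)$. This includes every uniformly continuous surjection $C_p(X)\to C_p(Y)$ with $X$ pseudocompact.*

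1. *If $\dim X=0$, then $\dim Y=0$.*
2. *If $X,Y$ are normal and $X$ is strongly countable-dimensional, then so is $Y$.*

Thus both parts of the question have a positive answer. We prove a more general theorem, under a condition that is automatic in the situation of Theorem A and also for linear surjections.

**Definition.** Let $0<\varepsilon\le1$. A map $T:D(X)\to C(Y)$ is *$\varepsilon$-thick* if there is $g_0\in C(Y)$ with the following property. For every countable set $G\subset\{g\in C(Y):\|g-g_0\|\le\varepsilon\}$ there is a countable $F\subset D(X)$ such that

$$\text{for every finite }K\subset X\text{ there is }m\text{ with }\quad G\subset\operatorname{cl}_u T\big(\{f\in F:|f|\le m\text{ on }K\}\big).\tag{1}$$

We call $T$ *thick* if it is $\varepsilon$-thick for some $\varepsilon$.

**Proposition 1.** *A map $T:D(X)\to C(Y)$ is thick in each of the following cases:*

- *(i) $T(C^*(X))\supset C^*(Y)$;*
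- *(ii) $T$ is inversely bounded;*
- *(iii) $T$ is linear and $\operatorname{cl}_uT(D(X))\supset C^*(Y)$.*

**Theorem B.** *Let $T:D_p(X)\to C_p(Y)$ be uniformly continuous and thick.*

- *(a) If $\dim X=0$, then $\dim Y=0$.*
- *(b) If $X,Y$ are normal and $X$ is strongly countable-dimensional, then so is $Y$.*
- *(c) Let $q\ge1$. Suppose that for each $y\in Y$ there is $K\subset X$ with $|K|\le q$ such that $Tf(y)$ depends only on $f|K$. Then $\dim Y\le q\dim X$.*
- *(d) If $X,Y$ are metrizable, then $Y$ has a $\sigma$-discrete cover by closed sets, each of which admits a perfect finite-to-one map into a finite power of $X$.*

Case (i) of Proposition 1 turns Theorem B into Theorem A. Case (ii) gives [EV, Theorem 1.1] and the extension to inversely bounded maps suggested there. Case (iii) gives [EV, Theorem 1.4] and the results of [V] quoted above, with surjectivity weakened to uniform approximability of bounded functions. Part (d) strengthens [EV, Theorem 1.3]; see Corollary 6.

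For non-pseudocompact $X$, surjectivity on $C_p(X)$ alone is never enough.

**Theorem C.** *If $X$ is not pseudocompact, then $C_p(X)$ maps uniformly continuously onto $C_p(Y)$ for every metrizable compactum $Y$. Consequently, for a space $X$ with $\dim X=0$ the following are equivalent:*

1. *$X$ is pseudocompact;*
2. *$\dim Y=0$ whenever $C_p(Y)$ is a uniformly continuous image of $C_p(X)$.*

We also obtain the converse of the existence theorem of [GKM].

**Corollary D.** *The space $C_p(Y)$ is a uniformly continuous image of $C_p([0,1])$ if and only if $Y$ is a strongly countable-dimensional metrizable compactum. It is a uniformly continuous image of $C_p(2^{\mathbb N})$ if and only if $Y$ is a zero-dimensional metrizable compactum.*

### Method

We build on Gul'ko's supports [Gu] (see also [MP]) and on their use in compactifications by Krupski [K] and in [EV]. The pigeonhole argument in Lemma 3 comes from [GKM]. The reduction to countable families of functions follows the scheme of [Gu] and [EV].

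Gul'ko's support of $y$ determines $Tf(y)$ up to a finite but possibly large error. Earlier proofs therefore need bounded preimages of test functions of large norm. Baire's theorem supplies bounded approximate preimages only in one small ball, so we use finite sets that determine $Tf(y)$ up to a *small* error.

Minimal sets of this kind need not be unique. The new point is that they all lie inside any finite set that determines $Tf(y)$ with sufficiently greater accuracy. This lets us select them continuously on closed pieces (Proposition 4).

We use the following standard facts from [En].

- **(D1)** For separable metrizable spaces, $\dim$ is monotone under subspaces, satisfies the countable closed sum theorem, and is subadditive on nonempty products.
- **(D2)** (Hurewicz.) If a closed continuous map $Z\to Z'$ of separable metrizable spaces has fibers of dimension at most $0$, then $\dim Z\le\dim Z'$.
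- **(D3)** (Mardešić.) A continuous map from a compact Hausdorff space $S$ to a metrizable compactum factors through a metrizable compactum of dimension at most $\dim S$.
- **(D4)** The limit of an inverse sequence of metrizable compacta of dimension at most $d$ has dimension at most $d$.

## 2. Proof of Proposition 1

Put $U_m=\{f\in C^*(X):\|f\|\le m\}$. Suppose that $\operatorname{cl}_uT(U_m)$ contains a closed ball of radius $\varepsilon\le 1$. Every countable subset of this ball lies in $\operatorname{cl}_uT(F)$ for some countable $F\subset U_m$, so $T$ is $\varepsilon$-thick.

(i) The Banach space $C^*(Y)$ is covered by the sets $\operatorname{cl}_uT(U_m)$. By Baire's theorem, one of them contains a ball.

(ii) Some $T(U_m)$ contains the closed unit ball of $C^*(Y)$. Otherwise we could choose $g_m\notin T(U_m)$ with $\|g_m\|\le1$ for each $m$, contradicting inverse boundedness.

(iii) Take $g_0=0$ and $\varepsilon=1$, and let $G$ be a countable subset of the unit ball. Choose a countable $\mathbb Q$-linear subspace $F\subset D(X)$ such that $T(F)\subset C^*(Y)$ and $G\subset V:=\operatorname{cl}_uT(F)$. Then $V$ is a real Banach space.

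For a finite $K\subset X$, let $\Gamma$ be the closure of $\{(Tf,f|K):f\in F\}$ in $V\times\mathbb R^K$. It is a closed real linear subspace. The subspace $\Gamma+(\{0\}\times\mathbb R^K)$ is closed, since the second summand is finite-dimensional. It contains the dense set $T(F)\times\mathbb R^K$, so it is the whole space. Hence the projection $\Gamma\to V$ is onto.

By the open mapping theorem there is $m$ such that for each $g\in G$ we have $(g,t)\in\Gamma$ for some $t$ with $\|t\|_\infty<m$. Approximating $(g,t)$ by pairs $(Tf,f|K)$ gives (1). ∎

## 3. Approximate supports

In Sections 3–6, $T:D_p(X)\to C_p(Y)$ is uniformly continuous and $\varepsilon$-thick, with $g_0$ as in the definition. We need to work both in $\beta X,\beta Y$ and in metrizable quotients of them. The following notation covers both cases.

A *function ring* on $X$ is a subring $E\subset C(X)$ that contains the rational constants and is closed under $\max$ and $\min$. Every countable subset of $D(X)$ lies in a countable function ring contained in $D(X)$.

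Let $X_E$ be the closure of the image of the evaluation map
$$e:X\to[-\infty,\infty]^E,\qquad e(x)=(f(x))_{f\in E}.$$
For $f\in E$, let $\bar f:X_E\to[-\infty,\infty]$ be the $f$-th coordinate. The space $X_E$ is compact, and it is metrizable if $E$ is countable. For $E=D(X)$ it is $\beta X$. An inclusion $E'\subset E$ gives a projection $X_E\to X_{E'}$. We use the same notation on $Y$.

Function rings contain cutoff functions:

**(2)** *For disjoint finite sets $K,L\subset X_E$ there is $\chi\in E$ with $0\le\chi\le1$ such that $\bar\chi=0$ near $K$ and $\bar\chi=1$ near $L$.*

Indeed, for $x\in K$ and $z\in L$ there are $f\in E$ and rationals $a,b$ with $\bar f(x)<a<b<\bar f(z)$. Put $\chi_{xz}=\min(1,\max(0,(f-a)/(b-a)))$ and $\chi=\max_z\min_x\chi_{xz}$. If $K$ or $L$ is empty, use a constant.

For $f,g\in D(X)$ let
$$\Delta(f,g)=\min(1,|Tf-Tg|)\in C^*(Y).$$
A pair $(E,H)$ of function rings $E\subset D(X)$ and $H\subset C^*(Y)$ is *admissible* if $\Delta(f,g)\in H$ for all $f,g\in E$. The *full pair* $(D(X),C^*(Y))$ is admissible, and its compact spaces are $\beta X$ and $\beta Y$.

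Fix an admissible pair. For $y\in Y_H$ put $\Delta_y(f,g)=\overline{\Delta(f,g)}(y)$. This is continuous in $y$. Since $e(Y)$ is dense, each $\Delta_y$ is a pseudometric on $E$. For $\delta>0$ and a finite, possibly empty, set $K\subset X_E$ define
$$\omega_\delta(y,K)=\sup\big\{\Delta_y(f,g):f,g\in E,\ |\overline{g-f}|<\delta\text{ on }K\big\}.$$
This quantity is nondecreasing in $\delta$. For a tuple $x=(x_1,\dots,x_j)$ write $[x]=\{x_1,\dots,x_j\}$. The zeroth power of a space consists of the empty tuple.

**Lemma 2.**

- *(a) For all $j,\delta,r$, the set $\{(y,x)\in Y_H\times X_E^j:\omega_\delta(y,[x])\le r\}$ is closed.*
- *(b) For all $y\in Y_H$, all finite $K,L\subset X_E$ and all $\delta,\gamma>0$,*
$$\omega_\delta(y,K\cap L)\le\omega_\delta(y,K)+\omega_\gamma(y,L).$$
- *(c) For $y\in e(Y)$ and $\eta>0$ there are a finite $L\subset e(X)$ and $\gamma>0$ with $\omega_\gamma(y,L)\le\eta$.*

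*Proof.* (a) The complement is the union, over $f,g\in E$, of the open sets
$$\{y:\Delta_y(f,g)>r\}\times\{z\in X_E:|\overline{g-f}(z)|<\delta\}^j.$$

(b) Let $f,g\in E$ and $u=g-f$, and suppose $|\bar u|<\delta$ on $K\cap L$. By (2), choose $\chi\in E$ with $0\le\chi\le 1$, $\bar\chi=0$ near $K\setminus L$, and $\bar\chi=1$ near $L$. Put $h=f+\chi u\in E$.

By density of $e(X)$, we have $|\overline{\chi u}|\le|\bar u|$ everywhere, $\overline{\chi u}=0$ on $K\setminus L$, and $\overline{(1-\chi)u}=0$ on $L$. Thus $|\overline{h-f}|<\delta$ on $K$ and $\overline{g-h}=0$ on $L$. Therefore
$$\Delta_y(f,g)\le\Delta_y(f,h)+\Delta_y(h,g)\le\omega_\delta(y,K)+\omega_\gamma(y,L).$$

(c) Write $y=e(y_0)$ and use uniform continuity of $f\mapsto Tf(y_0)$. ∎

Part (b) is a version of Gul'ko's intersection inequality. It matters below that $\gamma$ is unrelated to $\delta$.

For a function ring $H'\subset C^*(Y)$ put
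$$G(H')=\{g_0+\varepsilon h:h\in H',\ 0\le h\le1\}.$$

**Lemma 3.** *Let $H'\subset H$ be a countable function ring, and suppose that some $F\subset E$ satisfies (1) for $G=G(H')$. Let $K\subset e(X)$ be finite, $\delta>0$ and $r<\varepsilon$. Then the set*
$$Z(K,\delta,r)=\{y\in Y_H:\omega_\delta(y,K)\le r\}$$
*has finite image in $Y_{H'}$. For the full pair, the set $Z(K,\delta,r)$ is itself finite.*

*Proof.* Suppose that $y_1,y_2,\dots\in Z(K,\delta,r)$ have distinct images in $Y_{H'}$. By (2), applied to $H'$, choose $h_i\in H'$ with $0\le h_i\le1$, $\bar h_i(y_i)=1$, and $\bar h_i(y_k)=0$ for $k<i$.

Write $K=e(K_0)$ with $K_0\subset X$ finite, and choose $\theta>0$ with $\varepsilon-2\theta>r$. By (1), there are $m$ and functions $f_i\in F$ with
$$|f_i|\le m\text{ on }K_0,\qquad\|Tf_i-g_0-\varepsilon h_i\|\le\theta.$$
Since $[-m,m]^{K_0}$ is compact, there are $k<i$ with $|f_k-f_i|<\delta$ on $K_0$. Hence $\Delta_{y_k}(f_k,f_i)\le r$.

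On the other hand, since $\varepsilon\le1$, we have $\Delta(f_k,f_i)\ge\varepsilon|h_k-h_i|-2\theta$ on $Y$. This inequality extends to $Y_H$ by density. At $y_k$ it gives $\Delta_{y_k}(f_k,f_i)\ge\varepsilon-2\theta>r$, a contradiction.

Now consider the full pair. If $Z(K,\delta,r)$ were infinite, some countable function ring $H'$ would separate infinitely many of its points. Thickness supplies a set $F\subset D(X)=E$ for $G(H')$, contradicting the first assertion. ∎

## 4. Continuous selection of approximate supports

Fix an admissible pair $(E,H)$ and a nonempty compact set $S\subset X_E$. A *$j$-chart over $S$* is a compact set $C\subset Y_H$ together with a continuous map $\varphi:C\to S^j$ such that:

- **(C1)** there are $\delta>0$ and $r<\varepsilon$ with $\omega_\delta(y,[\varphi(y)])\le r$ for all $y\in C$;
- **(C2)** $\varphi(C\cap e(Y))\subset e(X)^j$.

By (C1), the fiber of $\varphi$ over $x\in e(X)^j$ lies in the set $Z([x],\delta,r)$ of Lemma 3.

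**Proposition 4.** *Let $q\ge0$ be an integer. Let $W_q$ be the set of all $y\in e(Y)$ such that $\omega_\delta(y,K)<\varepsilon$ for some $\delta>0$ and some $K\subset S$ with $|K|\le q$. Then $W_q$ is covered by countably many locally closed sets $M\subset Y_H$ with the following property: every compact subset of $M$ is a finite union of $j$-charts over $S$ with $j\le q$.*

*Proof.* **Step 1: the sets $M$.** For positive rationals $\delta,\gamma,r,\eta$ and integers $j,n\ge0$, put
$$\begin{aligned}
A_j^\delta(r)&=\{y\in Y_H:\omega_\delta(y,K)\le r\text{ for some }K\subset S\text{ with }|K|\le j\},\\
B_n^\gamma(\eta)&=\{y\in Y_H:\omega_\gamma(y,L)\le\eta\text{ for some }L\subset X_E\text{ with }|L|\le n\}.
\end{aligned}$$
By Lemma 2(a), these sets are finite unions of projections of compact sets, so they are closed. Sets with lower index $-1$ are empty by convention. Consider the countably many locally closed sets
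$$M=\big(A_j^\delta(r)\cap B_n^\gamma(\eta)\big)\setminus\big(A_{j-1}^\delta(r+\eta)\cup B_{n-1}^\gamma(\eta)\big),\qquad j\le q,\quad r<\varepsilon.$$

These sets cover $W_q$. Given $y\in W_q$, choose positive rationals $\delta,s,\eta$ with $y\in A_q^\delta(s)$ and $s+q\eta<\varepsilon$. Let $j\le q$ be least such that $y\in A_j^\delta(s+(q-j)\eta)$, and put $r=s+(q-j)\eta$. Then $r<\varepsilon$ and $y\notin A_{j-1}^\delta(r+\eta)$. By Lemma 2(c), there is a rational $\gamma>0$ such that $y\in B_n^\gamma(\eta)$ for some $n$. Taking the least such $n$ gives $y\in M$.

**Step 2: coarse supports lie in fine supports.** Fix a nonempty set $M$ together with its parameters. We claim:

**(3)** *Let $y\in M$, and let $K\subset S$ satisfy $|K|\le j$ and $\omega_\delta(y,K)\le r$. Then $|K|=j$. Moreover, $K\subset L$ for every finite $L\subset X_E$ such that $\omega_{\gamma'}(y,L)\le\eta$ for some $\gamma'>0$.*

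The first assertion holds because $y\notin A_{j-1}^\delta(r+\eta)$. For the second, Lemma 2(b) gives $\omega_\delta(y,K\cap L)\le r+\eta$. For the same reason $|K\cap L|\ge j$, so $K\subset L$. In particular, $j\le n$.

**Step 3: the charts.** Let $Q\subset M$ be compact. Let $R$ be the set of all $(y,x)\in Q\times(S^j\times X_E^{n-j})$ such that
$$\omega_\delta(y,\{x_1,\dots,x_j\})\le r\qquad\text{and}\qquad\omega_\gamma(y,\{x_1,\dots,x_n\})\le\eta.$$
The set $R$ is compact by Lemma 2(a).

The set $R$ projects onto $Q$. Indeed, for $y\in Q$ choose sets $K$ and $L$ witnessing $y\in A_j^\delta(r)\cap B_n^\gamma(\eta)$. By (3), $|K|=j$ and $K\subset L$. Also $|L|=n$, since $y\notin B_{n-1}^\gamma(\eta)$. Now enumerate $L$ with the points of $K$ first.

For each $(y,x)\in R$ the coordinates $x_1,\dots,x_n$ are distinct, again because $y\notin B_{n-1}^\gamma(\eta)$. They therefore have pairwise disjoint closed neighborhoods. By compactness, $R$ is a finite union of compact sets of the form
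$$R'=R\cap(Q\times P_1\times\dots\times P_n),$$
where $P_1,\dots,P_n$ are pairwise disjoint closed subsets of $X_E$.

Suppose that $(y,x)$ and $(y,x')$ belong to the same $R'$. By (3),
$$\{x_1,\dots,x_j\}\subset\{x'_1,\dots,x'_n\}.$$
The only point of the right-hand set in $P_i$ is $x_i'$. Hence $x_i=x_i'$ for $i\le j$.

Let $C$ be the projection of $R'$ to $Q$. We have shown that the rule $\varphi(y)=(x_1,\dots,x_j)$, for $(y,x)\in R'$, defines a map $\varphi:C\to S^j$. Its graph is a projection of $R'$ and hence is compact, so $\varphi$ is continuous.

Condition (C1) holds by the definition of $R$. If $y\in C\cap e(Y)$, Lemma 2(c) gives a finite $L\subset e(X)$ and $\gamma'>0$ with $\omega_{\gamma'}(y,L)\le\eta$. Then $[\varphi(y)]\subset L$ by (3), which proves (C2). The finitely many charts obtained in this way have union $Q$. ∎

## 5. Proof of Theorem B(a)–(c)

In the next statement, $\omega$ refers to the full pair.

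**Proposition 5.** *Let $d,N\ge0$ be integers, let $S\subset\beta X$ be a nonempty compact set with $\dim S\le d$, and let $Y'$ be a $C^*$-embedded subspace of $Y$. Suppose that for every $y\in Y'$ there are $\delta>0$ and a finite $K\subset S$ with*
$$d\,|K|\le N\qquad\text{and}\qquad\omega_\delta(y,K)<\varepsilon.$$
*Then $\dim Y'\le N$.*

*Proof.* Take a finite cozero cover of $Y'$. Since $Y'$ is $C^*$-embedded, its members have the form $\{y\in Y':u_i(y)\ne0\}$ with $u_1,\dots,u_k\in C^*(Y)$.

**Step 1: a countable admissible pair.** We construct increasing sequences of countable function rings $E_n\subset D(X)$ and $H_n\subset C^*(Y)$. Let $E_0$ consist of the rational constants, and let $H_0$ contain $u_1,\dots,u_k$.

Suppose $E_n$ and $H_n$ are given, and let $\pi_n:\beta X\to X_{E_n}$ be the projection. By (D3), $\pi_n|S$ factors through a map $a_n:S\to Z_n$, where $Z_n\subset[0,1]^{\mathbb N}$ is compact and $\dim Z_n\le d$. Extend each coordinate of $a_n$ to a continuous function $\beta X\to[0,1]$. Choose $E_{n+1}\supset E_n$ containing

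- the restrictions of these extensions to $X$, and
- a countable set $F_n$ satisfying (1) for $G(H_n)$.

Then choose $H_{n+1}\supset H_n$ containing $\Delta(f,g)$ for all $f,g\in E_{n+1}$.

The rings $E=\bigcup_nE_n$ and $H=\bigcup_nH_n$ form an admissible pair, and $X_E,Y_H$ are metrizable compacta. Let $\pi:\beta X\to X_E$ and $\rho:\beta Y\to Y_H$ be the projections. Put $S_0=\pi(S)$ and $Y_0=\rho(Y')$.

The compactum $S_0$ is the inverse limit of the spaces $\pi_n(S)$. Each bonding map $\pi_{n+1}(S)\to\pi_n(S)$ factors through $Z_n$. Thus $S_0$ is also an inverse limit of the spaces $Z_n$, and $\dim S_0\le d$ by (D4).

**Step 2: $\dim Y_0\le N$.** Write $\omega'$ for the function $\omega$ of the pair $(E,H)$. Then
$$\omega'_\delta(\rho(y),\pi(K))\le\omega_\delta(y,K),$$
because the supremum on the left is taken over fewer pairs of functions. Apply Proposition 4 to $(E,H)$, $S_0$ and every $q$ with $qd\le N$. Locally closed subsets of $Y_H$ are $\sigma$-compact. Hence $Y_0$ is covered by countably many $j$-charts over $S_0$, each with $jd\le N$.

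Let $(C,\varphi)$ be one of these charts. Put $P=(S_0\cap e(X))^j$ and $C'=\varphi^{-1}(P)$. The map $\varphi:C'\to P$ is closed, being the restriction of a closed map to a full preimage.

By (C1) and Lemma 3, each fiber of this map has finite image in every $Y_{H_n}$. Since $H=\bigcup_nH_n$, the fiber embeds in a countable product of finite spaces, so it has dimension at most $0$. By (D2) and (D1),
$$\dim C'\le\dim P\le jd\le N.$$

By (C2), $C\cap Y_0\subset C'$. Thus $Y_0$ is a countable union of relatively closed sets $C\cap Y_0$ of dimension at most $N$. By (D1), $\dim Y_0\le N$.

**Step 3: refining the cover.** The open sets $\{\bar u_i\ne0\}$ cover $Y_0$. Choose a finite open refinement on $Y_0$ in which each point lies in at most $N+1$ sets. Its members are cozero sets, since $Y_0$ is metrizable. Their preimages under $\rho|Y'$ form a cozero refinement of the original cover with the same bound. ∎

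We now use the full pair again.

*Proof of Theorem B(a).* Apply Proposition 5 with $S=\beta X$, $Y'=Y$ and $d=N=0$. Its hypothesis holds by Lemma 2(c). ∎

*Proof of Theorem B(b).* Write $X=\bigcup_{k\ge1}X_k$ with each $X_k$ nonempty, closed and finite-dimensional. By the closed sum theorem for normal spaces, we may take the sequence increasing. By normality, $S_k=\operatorname{cl}_{\beta X}X_k$ is $\beta X_k$, so $\dim S_k=\dim X_k$. Put
$$Y_k=\{y\in Y:\omega_{1/k}(y,K)\le\varepsilon/2\text{ for some }K\subset S_k\text{ with }|K|\le k\}.$$
These sets are closed in $Y$ by Lemma 2(a) and compactness of $S_k$. They cover $Y$ by Lemma 2(c). They are $C^*$-embedded because $Y$ is normal. Proposition 5 gives $\dim Y_k\le k\dim X_k<\infty$. ∎

*Proof of Theorem B(c).* We may assume $d=\dim X<\infty$. Fix $y\in Y$ and the corresponding set $K$. By uniform continuity there is $\delta>0$ such that $\|f-h\|\le\delta$ implies $|Tf(y)-Th(y)|\le\varepsilon/2$.

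If $|g-f|<\delta$ on $K$, put $h=f+\max(-\delta,\min(\delta,g-f))$. Then $\|f-h\|\le\delta$ and $h|K=g|K$, so $Th(y)=Tg(y)$. Hence $\omega_\delta(y,K)\le\varepsilon/2$. Apply Proposition 5 with $S=\beta X$, $Y'=Y$ and $N=qd$. ∎

Theorem A now follows from Proposition 1(i) and Theorem B(a),(b).

## 6. Metrizable spaces

*Proof of Theorem B(d).* Use the full pair and $S=\beta X$. By Lemma 2(c) and Proposition 4, applied for all $q$, countably many locally closed sets $M\subset\beta Y$ cover $Y$, and every compact subset of each $M$ is a finite union of charts.

Fix a $\sigma$-discrete base $\mathcal O$ of $Y$. For each $M$, consider those $O\in\mathcal O$ for which $Q_O=M\cap\operatorname{cl}_{\beta Y}O$ is compact. Since $M$ is locally closed, these sets $Q_O$ cover $M\cap Y$. Their traces on $Y$ form a $\sigma$-discrete family, because $Q_O\cap Y\subset\operatorname{cl}_YO$. Splitting each $Q_O$ into finitely many charts, we obtain a $\sigma$-discrete closed cover of $Y$ by sets $C\cap Y$, where $(C,\varphi)$ is a chart.

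By (C2), $\varphi$ maps $C\cap Y$ into some $X^j$; if $j=0$, identify $X^0$ with a point of $X$. By (C1) and Lemma 3, the fiber $\varphi^{-1}(x)\subset\beta Y$ is finite for each $x\in X^j$.

It remains to show that $\varphi:C\cap Y\to X^j$ is closed. It suffices to show that a sequence $y_k\in C\cap Y$ with $\varphi(y_k)\to x\in X^j$ has a cluster point in $Y$. If it has none, a subsequence of distinct terms forms a closed discrete subset of $Y$. The closure of this subset in $\beta Y$ is a copy of $\beta\mathbb N$. Its infinite remainder lies in $\varphi^{-1}(x)$, a contradiction. ∎

**Corollary 6.** *Let $X,Y$ be metrizable, and let $T:D_p(X)\to C_p(Y)$ be uniformly continuous and thick. Let $\mathcal P$ be a property of metrizable spaces that passes to closed subspaces, to unions of $\sigma$-discrete families of closed subspaces, and to preimages under perfect finite-to-one surjections. If all finite powers of $X$ have $\mathcal P$, then all finite powers of $Y$ have $\mathcal P$.*

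*If $X$ and $Y$ are $\sigma$-compact, it suffices to assume these conditions for $\sigma$-compact metrizable spaces and countable unions.*

*Proof.* The $k$-fold products of the sets in Theorem B(d) form a $\sigma$-discrete closed cover of $Y^k$. Each product has a perfect finite-to-one map onto a closed subset of a finite power of $X$. In the $\sigma$-compact case, the cover has only countably many nonempty members and all spaces involved are $\sigma$-compact. ∎

Weak infinite-dimensionality, property $C$ and the $(m\text{-}C)$-properties satisfy these conditions for $\sigma$-compact metrizable spaces [EV, end of Section 2]. So "$c$-good" in [EV, Theorem 1.3] can be replaced by "thick", and it can be deleted when $D(X)=C^*(X)$.

## 7. Proofs of Theorem C and Corollary D

We need an elementary fact, proved by the successive approximation familiar from the open mapping theorem.

**Lemma 7.** *Every separable Banach space $V$ is a uniformly continuous image of $\mathbb R^{\mathbb N}$ with the product uniformity.*

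*Proof.* Index the coordinates by $n\ge0$. Put $V_0=V$ and $V_n=\{v:\|v\|\le2^{-n}\}$ for $n\ge1$.

For each $n$ there is a $1$-Lipschitz map $c_n:\mathbb R\to V_n$ with dense image. To construct it, keep $c_n$ constant on $(-\infty,0]$, and then follow the polygonal path through a dense sequence of the convex set $V_n$. Move at speed at most $1$ and spend at least one unit of time on each segment.

Define $\Phi(t)=\sum_{n\ge0}c_n(t_n)$. For every $k\ge0$,
$$\|\Phi(s)-\Phi(t)\|\le\sum_{n\le k}|s_n-t_n|+2^{1-k},$$
so $\Phi$ is uniformly continuous.

Given $v\in V$, choose $t_0,t_1,\dots$ successively so that $v-\sum_{i\le n}c_i(t_i)\in V_{n+1}$. This is possible because the preceding remainder lies in $V_n$, where $c_n$ has dense image. Then $\Phi(t)=v$. ∎

*Proof of Theorem C.* A non-pseudocompact space $X$ contains a $C$-embedded copy of $\mathbb N$ [GJ, 1.21]. Restriction to this copy is a continuous linear surjection $C_p(X)\to\mathbb R^{\mathbb N}$. If $Y$ is a metrizable compactum, the Banach space $C(Y)$ is separable. Compose the restriction with the map of Lemma 7, and then with the identity map from $(C(Y),\|\cdot\|)$ to $C_p(Y)$. All three maps are uniformly continuous surjections.

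Taking $Y=[0,1]$ shows that condition 2 implies condition 1. The converse is Theorem A. ∎

In particular, $C_p(\mathbb N)$ maps uniformly continuously onto $C_p([0,1]^{\mathbb N})$. So thickness cannot be replaced by surjectivity in Theorem B(a) or (b).

*Proof of Corollary D.* Let $X$ be $[0,1]$ or $2^{\mathbb N}$, and let $T:C_p(X)\to C_p(Y)$ be a uniformly continuous surjection. Then $Y$ is a metrizable compactum. This is essentially due to Uspenskii [U], and we recall the argument.

The sets $U_m=\{f:\|f\|\le m\}$ are totally bounded in $C_p(X)$. Hence the sets $T(U_m)$, which cover $C(Y)$, are pointwise bounded. If $Y$ contained a $C$-embedded copy $\{y_m\}$ of $\mathbb N$, there would be $g\in C(Y)$ with $g(y_m)>\sup_{f\in U_m}Tf(y_m)$ for all $m$. Such a $g$ has no preimage, so $Y$ is pseudocompact.

Also, $Y$ has a countable network, because a space $Z$ has one if and only if $C_p(Z)$ does [A], and this property passes to continuous images. A pseudocompact space with a countable network is a metrizable compactum.

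Theorem A now gives necessity in both statements. For sufficiency, [GKM] proves that $C_p([0,1])$ maps uniformly continuously onto $C_p(Y)$ for every strongly countable-dimensional metrizable compactum $Y$. A zero-dimensional metrizable compactum embeds in $2^{\mathbb N}$, and restriction gives the required surjection. ∎
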